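\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\M}{\mathsf{M}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\ZN}{\mathsf{Z}_N}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\EE}{\mathbb{E}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Graphic matroids are not Ehrhart positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spanning tree polytope of a graph can have negative Ehrhart coefficients; the graph $K_{6,2001}$ is an example. More generally, we determine which signs can occur in any fixed initial range of degrees. For graphic matroids, the coefficients of degree at most $2$ are never negative, while the signs in degrees $3,\ldots,m$ can be prescribed arbitrarily, even for $3$-connected simple bipartite graphs with any sufficiently large number of edges. For connected matroids in general, the signs in degrees $2,\ldots,m$ can be prescribed arbitrarily. We also disprove, in every degree at least $2$, Ferroni's conjecture that uniform matroids maximize the Ehrhart coefficients. The proofs rest on an integral formula for the Ehrhart coefficients of a generalized permutohedron.
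\end{abstract}

\maketitle

\section{Introduction}\label{sec:one}

Ehrhart \cite{ehrhart} attached to each lattice polytope $\PP\subseteq\mathbb{R}^n$ the polynomial determined by
\[ \ehr(\PP,t)=\#(t\PP\cap\mathbb{Z}^n)\qquad (t=0,1,2,\ldots).\]
We write $c_m(\PP)$ for its coefficient of degree $m$. The constant term and the two leading coefficients are positive, and no other sign is forced. Hibi, Higashitani, Tsuchiya and Yoshida \cite{hibi} made all the remaining coefficients negative at once, and Liu, Tao and Xin \cite{ltx} realized every pattern of signs. One calls $\PP$ \emph{Ehrhart positive} if none of its coefficients is negative; see \cite{fh} for a survey.

For a matroid $\M$ we write $\ehr(\M,t)$ and $c_m(\M)$ for these invariants of its base polytope, and for a graph $G$ we write $c_m(G)$ for those of its cycle matroid. De Loera, Haws and K\"oppe \cite{deloera} conjectured that all matroids are Ehrhart positive, and Castillo and Liu \cite{castilloliu} conjectured the same for integral generalized permutohedra. Ferroni refuted both statements.

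\begin{teo}[\cite{ferroni}]\label{ferroni}
Connected matroids that are not Ehrhart positive exist on $n$ elements for each $n\geq 19$, and in each rank $k\geq 3$.
\end{teo}

His examples are sparse paving, and the negative coefficients that he exhibits have degrees $2$ and $3$. The linear coefficient, on the other hand, is never negative \cite{todd,jochemko}.

Later work has sorted out which classes of matroids are Ehrhart positive. Positivity holds for uniform matroids \cite{hypersimplices}, matroids of rank two \cite{fjs} and lattice path matroids \cite{fmp}. Li and Shao proved it for series-parallel matroids \cite{lishao1} and then for all positroids \cite{lishao2}. They also found a transversal matroid with a negative quadratic coefficient \cite[Proposition 7.1]{lishao1}. To our knowledge, no graphic counterexample, nor even a regular one, has been found.

A related problem is the upper bound part of \cite[Conjecture 1.5]{minimal}.

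\begin{conj}[\cite{minimal}]\label{upper}
If $\M$ is a connected matroid of rank $k$ on $n$ elements, then $c_m(\M)\leq c_m(\U_{k,n})$ for every $m$, where $\U_{k,n}$ is the uniform matroid.
\end{conj}

This is known for paving matroids \cite{dmv} and for lattice path matroids \cite{fmp}. Panzer \cite{panzer2} proved it for all matroids when $m=1$.

In this article we show that Ehrhart positivity fails already for graphs, and we find all the restrictions on the signs of the coefficients of low degree.

\subsection*{Outline and main results}

Section \ref{sec:two} collects the facts about polytopes that we need. In Section \ref{sec:three} we express each Ehrhart coefficient of a generalized permutohedron as the integral of a polynomial built from nested random subsets. In Section \ref{sec:four} we estimate this integral for graphs made of many copies of one piece, and we obtain a first counterexample.

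\begin{teo}\label{explicit}
As $N\to\infty$ we have
\[ c_4(K_{6,N})\sim \frac{5}{36}\cdot\frac{(-2)^N}{N^6}.\]
For every odd $N>2000$ this coefficient is negative.
\end{teo}

In Section \ref{sec:five} we prove our main result.

\begin{teo}\label{main}
Let $m\geq3$ and $\varepsilon_3,\ldots,\varepsilon_m\in\{1,-1\}$. There are constants $1<\theta_3<\cdots<\theta_m$ and, for every sufficiently large $n$, a $3$-connected simple bipartite graph $G$ with $n$ edges such that
\[ c_j(G)=\varepsilon_j\,\theta_j^{\,n+o(n)}\qquad(3\leq j\leq m).\]
Graphs of this kind with the prescribed signs also exist in every sufficiently large rank.
\end{teo}

Section \ref{sec:six} deals with the quadratic coefficient. There we show that the range of degrees in Theorem \ref{main} is the largest possible.

\begin{teo}\label{quadratic}
Every graph $G$ satisfies $c_2(G)\geq0$, with strict inequality if its base polytope has dimension at least $2$.
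\end{teo}

Outside the class of graphs this restriction disappears, so only the constant and the linear coefficients keep their sign.

\begin{teo}\label{general}
For all $m\geq2$ and $\varepsilon_2,\ldots,\varepsilon_m\in\{1,-1\}$ there is a connected matroid $\M$, representable over $\mathbb{Q}$, such that $\varepsilon_jc_j(\M)>0$ for $2\leq j\leq m$.
\end{teo}

In Section \ref{sec:seven} we deduce that Panzer's case of Conjecture \ref{upper} is the only positive degree in which it holds, and we list some questions that remain open.

\begin{teo}\label{upperfalse}
Conjecture \ref{upper} fails for every $m\geq 2$. For $m\geq3$ it fails for graphic matroids.
\end{teo}

\section{Matroid polytopes and generalized permutohedra}\label{sec:two}

We follow Oxley \cite{oxley} for matroids and Postnikov \cite{postnikov} for generalized permutohedra.

\subsection{Submodular functions}

Let $E$ be a finite set and let $f:2^E\to\mathbb{Z}$ be submodular with $f(\varnothing)=0$. The polytopes
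\[ \PP(f)=\Big\{x\in\mathbb{R}^E:\ \sum_{e\in E}x_e=f(E),\ \ \sum_{e\in A}x_e\leq f(A)\text{ for all }A\subseteq E\Big\}\]
are the \emph{integral generalized permutohedra}, and they satisfy $\PP(f+g)=\PP(f)+\PP(g)$. The rank function $\rk$ of a matroid $\M$ gives its base polytope $\PP(\M)$. The Ehrhart polynomial is multiplicative under direct sums of matroids.

For $\varnothing\neq I\subseteq E$, let $f_I(A)$ be $1$ if $A$ meets $I$, and $0$ otherwise. Then $\PP(f_I)$ is the coordinate simplex $\Delta_I$. By M\"obius inversion, every $f$ as above is an integer combination of the functions $f_I$; compare \cite{abd}.

\subsection{Two results on lattice points}

If $\PP_1,\ldots,\PP_m$ are lattice polytopes, the number of lattice points in $t_1\PP_1+\cdots+t_m\PP_m$ is a polynomial in the nonnegative integers $t_1,\ldots,t_m$ \cite{mcmullen}. Let $\mu(\PP_1,\ldots,\PP_m)$ be its coefficient of $t_1\cdots t_m$. Setting some of the variables equal shows that $\mu$ is Minkowski additive in each argument and that
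\begin{equation}\label{polar}
\mu(\PP,\ldots,\PP)=m!\,c_m(\PP).
\end{equation}

We also use Brion's formula \cite{brion}, in the following form (see the appendix of \cite{postnikov}). If $\mathscr{Q}\subseteq\mathbb{R}^m$ is an integral generalized permutohedron, then
\begin{equation}\label{brion}
\sum_{y\in\mathscr{Q}\cap\mathbb{Z}^m}z^y=\sum_{\sigma\in\mathfrak{S}_m}z^{v_\sigma}\prod_{i=1}^{m-1}\Big(1-\frac{z_{\sigma(i)}}{z_{\sigma(i+1)}}\Big)^{-1}.
\end{equation}
Here $v_\sigma$ is the vertex of $\mathscr{Q}$ that maximizes the linear forms $w$ with $w_{\sigma(1)}<\cdots<w_{\sigma(m)}$. The vertices $v_\sigma$ need not be distinct.

\section{Ehrhart coefficients and random subsets}\label{sec:three}

\subsection{Brackets}

Let $(U_e)_{e\in E}$ be independent uniform random variables on $[0,1]$, and put $A(u)=\{e:U_e\leq u\}$.

\begin{defi}
The \emph{bracket} of functions $f_1,\ldots,f_m$ on $2^E$ is the polynomial
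\[ \langle f_1,\ldots,f_m\rangle(u)=\sum_{A_1\subseteq\cdots\subseteq A_m\subseteq E}\ \prod_{i=1}^mf_i(A_i)\prod_{i=0}^m(u_{i+1}-u_i)^{|A_{i+1}\smallsetminus A_i|},\]
where $u=(u_1,\ldots,u_m)$, $u_0=0$, $u_{m+1}=1$, $A_0=\varnothing$ and $A_{m+1}=E$.
\end{defi}

Call $u$ \emph{ordered} if $0\leq u_1\leq\cdots\leq u_m\leq1$. At an ordered point the bracket equals $\EE\prod_if_i(A(u_i))$, and identities between brackets can be checked there. For instance, an argument equal to $1$ can be dropped together with its variable. Also, if $E$ is a disjoint union and each $f_i$ is a product of functions on the parts, then the bracket is the product of the brackets on the parts. At points of $[0,1]^m$ that are not ordered, the bracket is no longer an expectation and can be exponentially large. This will be the source of our negative coefficients.

Put $D(u)=u_1(u_2-u_1)\cdots(u_m-u_{m-1})(1-u_m)$ and $u_\sigma=(u_{\sigma(1)},\ldots,u_{\sigma(m)})$. We define
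\[ \Omega(f_1,\ldots,f_m)=\sum_{\sigma\in\mathfrak{S}_m}\frac{\langle f_{\sigma(1)},\ldots,f_{\sigma(m)}\rangle(u_\sigma)}{D(u_\sigma)},\]
with $\Omega=1$ when $m=0$. This is a variant of Postnikov's divided symmetrization \cite[Section 3]{postnikov}. We allow the values of the $f_i$ to be polynomials in $u$.

\begin{lema}\label{insertion}
\begin{enumerate}[(a)]
\item If $f_i=1$, then $\Omega(f_1,\ldots,f_m)$ is obtained by omitting $f_i$ and $u_i$ and then dividing by $u_i(1-u_i)$.
\item For variables $x_1,\ldots,x_s,v$ we have
\[\sum_{\sigma\in\mathfrak{S}_s}\frac{1}{D(x_{\sigma(1)},\ldots,x_{\sigma(s)},v)}=\frac{v^{s-1}}{(1-v)\prod_{i=1}^sx_i(v-x_i)}.\]
\end{enumerate}
\end{lema}

\begin{proof}
Inserting $w$ between $y_j$ and $y_{j+1}$ in a list $y_0,\ldots,y_{k+1}$ multiplies $\prod_i(y_{i+1}-y_i)^{-1}$ by $\frac1{w-y_j}+\frac1{y_{j+1}-w}$. The sum of these factors over $j$ telescopes to $\frac1{w-y_0}+\frac1{y_{k+1}-w}$. For (a), take the endpoints $0$ and $1$. For (b), insert $x_1,\ldots,x_s$ one at a time between $0$ and $v$.
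\end{proof}

\subsection{An integral formula}

\begin{teo}\label{formula}
Let $f:2^E\to\mathbb{Z}$ be submodular with $f(\varnothing)=0$, and let $m\geq1$. Then $\Omega(f-u_1f(E),\ldots,f-u_mf(E))$ is a polynomial in $u$, and
\[ c_m(\PP(f))=\frac1{m!}\int_{[0,1]^m}\Omega\big(f-u_1f(E),\ldots,f-u_mf(E)\big)\,du.\]
\end{teo}

\begin{proof}
By \eqref{polar}, it is enough to show that $\Omega(f_1-u_1f_1(E),\ldots,f_m-u_mf_m(E))$ is a polynomial with integral $\mu(\PP(f_1),\ldots,\PP(f_m))$. Both objects are additive in each $f_i$, so we may assume that $f_i=f_{I_i}$. Put $g_i=1-f_i$ and $J_e=\{i:e\in I_i\}$. Let $L(t)$ be the number of lattice points of $\sum_it_i\Delta_{I_i}$, and write
\[ L(t)=\sum_{k\in\mathbb{Z}_{\geq0}^m}a_k\prod_{i=1}^m\binom{t_i+k_i}{k_i}.\]

A vector $x$ lies in $\sum_it_i\Delta_{I_i}$ if and only if some nonnegative matrix supported on $\{(i,e):e\in I_i\}$ has row sums $t$ and column sums $x$. Equivalently, $x$ is nonnegative, vanishes at the elements with $J_e=\varnothing$, and satisfies $t\in\sum_ex_e\Delta_{J_e}$. We apply \eqref{brion} to this last polytope and sum over $x$. For distinct nonzero $z_i$ with $|z_i|<1$ this gives
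\[ \sum_tL(t)z^t=\sum_{\sigma}\ \prod_{i=1}^{m-1}\Big(1-\frac{z_{\sigma(i)}}{z_{\sigma(i+1)}}\Big)^{-1}\prod_{e:\,J_e\neq\varnothing}\frac1{1-z_{j(\sigma,e)}},\]
where $j(\sigma,e)$ is the last member of $J_e$ in the list $\sigma(1),\ldots,\sigma(m)$.

Substitute $(1-z_i)^{-1}=1-u_i$. Since $1-z_a/z_b=(u_b-u_a)/(u_b(1-u_a))$, the first product becomes $D(u_\sigma)^{-1}\prod_iu_i(1-u_i)$. The second becomes $\prod_e(1-u_{j(\sigma,e)})$, which is $\langle g_{\sigma(1)},\ldots,g_{\sigma(m)}\rangle(u_\sigma)$. Therefore
\[ \sum_ka_k\prod_i(1-u_i)^{k_i+1}=\Omega(g_1,\ldots,g_m)\prod_iu_i(1-u_i).\]
The same identity holds for every subfamily of the simplices, and passing to a subfamily sets some of the $t_i$ equal to $0$. Thus, by Lemma \ref{insertion}(a), replacing some of the $g_i$ by $1$ on the right replaces the corresponding factors $(1-u_i)^{k_i+1}$ by $1$ on the left. As $f_i-u_i=(1-u_i)-g_i$, multilinearity yields
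\[ \Omega(f_1-u_1,\ldots,f_m-u_m)=\sum_ka_k\prod_i\frac{1-(1-u_i)^{k_i}}{u_i}.\]
This is a polynomial. Its integral is $\sum_ka_k\prod_iH_{k_i}$, where $H_j=1+\frac12+\cdots+\frac1j$, and this number is the coefficient of $t_1\cdots t_m$ in $L(t)$.
\end{proof}

\begin{obs}
For $m=1$ and a matroid, the theorem reads
\begin{equation}\label{linear}
c_1(\M)=\int_0^1\frac{\langle\rk\rangle(u)-u\rk(E)}{u(1-u)}\,du,
\end{equation}
which is an integral form of Panzer's formula \cite[Theorem 1]{panzer2}. For the linear coefficient, the reduction to simplices appears in \cite{jochemko,panzer2}. The exchange of rows and columns in the proof is modeled on the duality in \cite{postnikov}.
\end{obs}

\section{Gluing a large number of copies of a graph}\label{sec:four}

\subsection{Histories and eigenvalues}

Fix a finite set $T$ of \emph{terminals}. A \emph{piece} is a graph whose vertex set contains $T$; terminals may be isolated. The sum $\Gamma+\Gamma'$ of two pieces is their disjoint union with corresponding terminals identified, and $N\Gamma$ is the sum of $N$ copies of $\Gamma$.

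Let $A$ be a set of edges of a piece with vertex set $V$. The components of $(V,A)$ induce a partition $\pi(A)$ of $T$. If $\kappa(A)$ is the number of components that contain no terminal, then
\[ \rk(A)=|V|-|\pi(A)|-\kappa(A).\]
For a partition $\pi$ of $T$, let $\chi_\pi(A)$ be $1$ if $\pi(A)$ refines $\pi$, and $0$ otherwise. In a sum of pieces, $\kappa$ is additive and $\chi_\pi$ is multiplicative.

\begin{defi}
A \emph{history} of length $m$ is a sequence $h=(\pi_1,\ldots,\pi_m)$ of partitions of $T$ obtained from $\pi_{m+1}=\{T\}$ by performing steps $m,m-1,\ldots,1$, in this order. Step $i$ produces $\pi_i$ from $\pi_{i+1}$. Either it is \emph{idle} and changes nothing, or it \emph{splits} one block into at least two parts. We call $u_i$ the \emph{variable} of step $i$. The \emph{eigenvalue} of a piece $\Gamma$ is the polynomial
\[ \lambda_h^\Gamma(u)=\langle\chi_{\pi_1},\ldots,\chi_{\pi_m}\rangle(u).\]
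\end{defi}

Eigenvalues are multiplicative, that is, $\lambda_h^{\Gamma+\Gamma'}=\lambda_h^\Gamma\lambda_h^{\Gamma'}$. If $X$ is the set of nonisolated terminals of $\Gamma$, then $\lambda_h^\Gamma$ depends only on the restriction of $h$ to $X$. It involves only the variables of the steps that separate two elements of $X$, and it equals $1$ when those variables vanish.

Put $\gamma(q)=(-1)^q(q-2)!$ for $q\geq2$.

\begin{lema}\label{expansion}
For edge sets $A_1\subseteq\cdots\subseteq A_m\subseteq E$ of a piece $(V,E)$ we have
\[ \prod_{i=1}^m\big(\rk(A_i)-u_i\rk(E)\big)=\sum_h\ \prod_{i=1}^m\phi_i\,\chi_{\pi_i}(A_i).\]
The sum is over all histories of length $m$. Here $\phi_i=-\gamma(q)$ if step $i$ splits a block into $q$ parts, and $\phi_i=|V|-|\pi_i|-u_i\rk(E)-\kappa(A_i)$ if step $i$ is idle.
\end{lema}

\begin{proof}
The Stirling numbers of the second kind satisfy
\begin{equation}\label{stirling}
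x^j=\sum_qS(j,q)\,x(x-1)\cdots(x-q+1).
\end{equation}
Differentiating at $x=1$ gives $j-1=\sum_{q\geq2}S(j,q)\gamma(q)$. Suppose that $\pi(A)$ refines $\pi$, and apply this identity inside each block of $\pi$. We get
\[|\pi(A)|=|\pi|+\sum_{\pi'}\gamma(q)\chi_{\pi'}(A),\]
where $\pi'$ runs over the partitions obtained from $\pi$ by splitting one block into $q\geq2$ parts. Now expand the factors of the product in the order $i=m,\ldots,1$. At each stage we may take $\pi=\pi_{i+1}$, because $\chi_{\pi_{i+1}}(A_{i+1})=1$ implies $\chi_{\pi_{i+1}}(A_i)=1$.
\end{proof}

Let $s\geq2$. A history of length $s+1$ is \emph{principal} if its first step splits $T$ into a partition $\pi$ and its other steps split two-element blocks $P_1,\ldots,P_s$ of $\pi$. Its \emph{type} is $\tau=(\pi,\{P_1,\ldots,P_s\})$, and we put $\gamma(\tau)=\gamma(|\pi|)$. We write $v$ for the variable of the first step, and $x_i$ for that of the step splitting $P_i$. The point $v=0$, $x_1=\cdots=x_s=1$ is called the \emph{corner}.

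\begin{lema}
As a polynomial in $v,x_1,\ldots,x_s$, the eigenvalue of a piece for a principal history depends only on its type $\tau$. We denote it by $\lambda_\tau^\Gamma(v;x)$.
\end{lema}

\begin{proof}
At an ordered point, the eigenvalue is the probability that $\pi(A(v))$ refines $\pi$ and that, for each $i$, the two terminals of $P_i$ are not connected in $A(x_i)$. Condition on $A(v)=B$, where $\pi(B)$ refines $\pi$. The remaining $s$ events concern different components of $B$, so they are independent. The probability of the $i$-th one is a polynomial in $x_i/v$ determined by $B$ and $P_i$. The resulting expression does not involve the order of the steps.
\end{proof}

\subsection{The dominant terms}

The individual terms of $\Omega$ have poles on the hyperplanes where
\[ \Pi(u)=\prod_iu_i(1-u_i)\prod_{i<j}(u_i-u_j)\]
vanishes. We deal with them by a classical division argument, familiar from the Malgrange--Ehrenpreis theorem. Let $\xi=(1,2,\ldots,m)$, and for $a\in[0,1]^m$ let $\mathscr{D}_a=\{a+w\xi:w\in\mathbb{C},\ |w|\leq\epsilon\}$.

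\begin{lema}\label{division}
If $\Phi$ is holomorphic near $\mathscr{D}_a$, then $|\Phi(a)|\leq\epsilon^{-\deg\Pi}\max_{\mathscr{D}_a}|\Pi\,\Phi|$.
\end{lema}

\begin{proof}
We have $\Pi(a+w\xi)=c\prod_j(w-w_j)$, with $\deg\Pi$ factors and $c$ a nonzero integer. On the circle $|w|=\epsilon$ we have $|w-w_j|=|\epsilon-\overline{w_j}w/\epsilon|$. Apply the maximum principle to $\Phi(a+w\xi)\prod_j(\epsilon-\overline{w_j}w/\epsilon)$.
\end{proof}

In the next two statements we fix pieces $\Gamma_0$ and $\Gamma$, we put $G_N=\Gamma_0+N\Gamma$, and we let $m=s+1\geq3$. Histories have length $m$.

\begin{prop}\label{estimate}
Let $\rho'>\rho>1$. Assume that, for $u\in[0,1]^m$, the inequality $|\lambda_h^\Gamma(u)|\geq\rho$ can hold only if $h$ is principal, $v\leq\frac13$ and all $x_i\geq\frac23$. Then
\[ c_m(G_N)=-\sum_\tau\gamma(\tau)\int_{|\lambda_\tau^\Gamma|\geq\rho}\frac{v^{s-1}\,\lambda_\tau^{\Gamma_0}\,(\lambda_\tau^\Gamma)^N}{(1-v)\prod_ix_i(x_i-v)}\,dv\,dx+O(\rho'^N),\]
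where the integrals are taken inside $[0,1]^m$.
\end{prop}

\begin{proof}
Let $\Omega_N$ be the polynomial integrand of Theorem \ref{formula} for $G_N$. Lemma \ref{expansion} writes it as a sum of terms indexed by the pairs $(\sigma,h)$.

A principal history of type $\tau$ has $\prod_i\phi_i=(-1)^{s+1}\gamma(\tau)$. A pair $(\sigma,h)$ with $h$ of type $\tau$ amounts to one of the $m!$ identifications of $v,x_1,\ldots,x_s$ with $u_1,\ldots,u_m$, together with an ordering of $x_1,\ldots,x_s$. Fix $\tau$ and the identification, and add up the $s!$ corresponding terms. By Lemma \ref{insertion}(b), their sum is
\begin{equation}\label{group}
-\gamma(\tau)\,\frac{v^{s-1}\,\lambda_\tau^{\Gamma_0}\,(\lambda_\tau^\Gamma)^N}{(1-v)\prod_ix_i(x_i-v)}.
\end{equation}
Given $a\in[0,1]^m$, let $\Phi_a$ be $\Omega_N$ minus those sums \eqref{group} for which $|\lambda_\tau^\Gamma|\geq\rho$ at $a$. It suffices to prove that $\Phi_a(a)=O(\rho'^N)$ uniformly in $a$.

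Fix $0<\delta<\rho'-\rho$. Choose $\epsilon<1/(6m)$ so small that each $\lambda_h^\Gamma(u_\sigma)$ differs from its value at $a$ by at most $\delta$ on $\mathscr{D}_a$, for every $a$. By hypothesis, the sums that we subtracted have no pole on $\mathscr{D}_a$. Hence $\Phi_a$ is holomorphic near $\mathscr{D}_a$.

The function $\Phi_a$ is the sum of the remaining terms $(\sigma,h)$, and each of these has $|\lambda_h^\Gamma(u_\sigma)|\leq\rho+\delta$ on $\mathscr{D}_a$. In such a term, expand every idle factor $\phi_i$ using the additivity of $\kappa$. We obtain a linear combination, with coefficients of total size $O(N^m)$, of products of brackets over the $N+1$ summands of $G_N$. In each product, all but at most $m$ copies of $\Gamma$ contribute $\lambda_h^\Gamma(u_\sigma)$, and the other factors are bounded. Since $D(u_\sigma)$ divides $\Pi$, it follows that $\Pi\,\Phi_a=O(N^m(\rho+\delta)^N)$ on $\mathscr{D}_a$. Lemma \ref{division} completes the proof.
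\end{proof}

\begin{cor}\label{laplace}
Assume that the maximum of $|\lambda_h^\Gamma(u)|$, over all $h$ and all $u\in[0,1]^m$, exceeds $1$ and is attained only at the corners of principal histories with types in a set $\mathcal{T}$. Assume also that for every $\tau\in\mathcal{T}$ the expansion at the corner is
\[ \lambda_\tau^\Gamma=\lambda^*\Big(1-\alpha v-\sum_i\beta_i(1-x_i)\Big)+\text{terms of higher order},\]
where $\alpha,\beta_i>0$ and $\lambda^*$ do not depend on $\tau$. Then
\[ c_m(G_N)=-\frac{(s-1)!}{\alpha^s\beta_1\cdots\beta_s}\cdot\frac{(\lambda^*)^N}{N^{2s}}\Big(\sum_{\tau\in\mathcal{T}}\gamma(\tau)\,\lambda_\tau^{\Gamma_0}(0;1,\ldots,1)+o(1)\Big).\]
\end{cor}

\begin{proof}
Take $\rho<\rho'<|\lambda^*|$ with $\rho$ close to $|\lambda^*|$. By compactness, Proposition \ref{estimate} applies, and the domains of integration are empty for $\tau\notin\mathcal{T}$. For $\tau\in\mathcal{T}$ they are small neighborhoods of the corner, on which $0<\lambda_\tau^\Gamma/\lambda^*\leq\exp(-\eta(v+\sum_i(1-x_i)))$ for some $\eta>0$. Rescale $v$ and the $1-x_i$ by the factor $N$, and use dominated convergence.
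\end{proof}

\subsection{Stars}

For $X\subseteq T$, let $S(X)$ be the piece with one further vertex, joined to each element of $X$. Restrict a history $h$ to $X$. For each block $B$ that occurs in the restriction, put $\ell(B)=1$ if $B$ is never split. If step $i$ splits $B$ into $B_1,\ldots,B_q$, put
\begin{equation}\label{recursion}
\ell(B)=z_1\cdots z_q+\sum_{j=1}^q\big(\ell(B_j)-z_j\big)\prod_{j'\neq j}z_{j'},\qquad z_j=(1-u_i)^{|B_j|}.
\end{equation}
Let $d(B)$ be the number of blocks contained in $B$ that are split while none of their parts is ever split. These blocks are disjoint, so $d(B)\leq|B|/2$.

\begin{lema}\label{star}
We have $\lambda_h^{S(X)}=\ell(X)$, and $1-d(X)\leq\ell(X)\leq1$ on $[0,1]^m$.
\end{lema}

\begin{proof}
Identify the edges of the star with $X$, and let $u$ be ordered. We claim that $\ell(B)$ is the probability of the following event: for every step $i$ that splits a block contained in $B$, the set $A(u_i)\cap B$ lies within one block of $\pi_i$. Indeed, suppose that step $i$ splits $B$. The event means that $A(u_i)\cap B$ is empty, or that it meets exactly one $B_j$ and the event for $B_j$ holds. The event for $B_j$ is automatic when $A(u_i)$ misses $B_j$, and this has probability $z_j$. This gives \eqref{recursion}, and the case $B=X$ is the first assertion.

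For the bounds, regard \eqref{recursion} as a function of $z\in[0,1]^q$ that is affine in each coordinate. Its values at the vertices of this cube are $1+\sum_j(\ell(B_j)-1)$, the numbers $\ell(B_j)$, and $0$. Since $d(B)=\max(1,\sum_jd(B_j))$, induction gives $1-d(B)\leq\ell(B)\leq1$.
\end{proof}

In particular, suppose that $X$ is split into $s$ blocks of size two at a step with variable $v$, and that these are split at steps with variables $x_1,\ldots,x_s$. Then the $i$-th block has $\ell=1-x_i^2$, and
\begin{equation}\label{matching}
\lambda_h^{S(X)}=-(1-v)^{2s-2}\Big((s-1)(1-v)^2-\sum_{i=1}^s(1-x_i^2)\Big).
\end{equation}

\subsection{An explicit counterexample}

\begin{proof}[Proof of Theorem \ref{explicit}]
Take $|T|=6$, $\Gamma=S(T)$ and $\Gamma_0$ without edges, so that $G_N=K_{6,N}$. Let $s=3$. A history of length $4$ with $d(T)=3$ spends three steps on splitting disjoint blocks of size two, so it is principal. All other histories have $|\lambda_h^\Gamma|\leq1$ by Lemma \ref{star}.

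There are $15$ principal types, each with $\gamma(\tau)=-1$ and with eigenvalue \eqref{matching}. This polynomial takes values in $[-2,1]$, and it equals $-2$ only at the corner, where $\alpha=6$ and $\beta_i=1$. Corollary \ref{laplace} gives the asymptotic formula, with constant $15\cdot2/6^3=5/36$.

For the second assertion we follow the proof of Proposition \ref{estimate} with $\rho=3/2$, $\epsilon=10^{-8}$ and $N>2000$. Its hypothesis holds, because $\lambda_\tau^\Gamma\leq-3/2$ forces $(1-v)^6\geq3/4$ and $x_i^2\geq1/2$. We use the following bounds on $\mathscr{D}_a$.
\begin{itemize}
\item Each linear factor of $\Pi$ has modulus at most $1+4\epsilon$, and it differs from its value at $a$ by at most $4\epsilon$. So $|\Pi/D(u_\sigma)|\leq2$.
\item A bracket of four $\{0,1\}$-valued functions on six edges is a sum of at most $5^6$ products of six such factors. It is therefore bounded by $2\cdot10^4$, and we may take $\delta=0.01$.
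\item Each $\phi_i$ is a combination of $\{0,1\}$-valued functions, each involving at most one copy of $\Gamma$, with coefficients of total size at most $4N$.
\item As $T$ has $203$ partitions, there are at most $24\cdot203^4<10^{11}$ pairs $(\sigma,h)$.
\end{itemize}
Thus $|\Pi\,\Phi_a|\leq10^{11}\cdot2\,(4N)^4(2\cdot10^4)^4\,1.51^N\leq10^{31}N^4\,1.51^N$. Since $\deg\Pi=14$, the error term in Proposition \ref{estimate} is at most $10^{143}N^4\,1.51^N$.

In the main term, the integrand has the sign $(-1)^N$ wherever it is nonzero, and its denominator lies in $(0,1]$. On the box $v\leq10^{-3}$, $x_i\geq1-10^{-3}$ we have $|\lambda_\tau^\Gamma|\geq1.98$. So the main term has modulus at least $10^{-18}\,1.98^N$. Finally, $(1.98/1.51)^N>10^{0.117N}>10^{161}N^4$, and hence $c_4(K_{6,N})$ has the sign $(-1)^N$.
\end{proof}

\section{Constructing counterexamples with prescribed signs}\label{sec:five}

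We now design a piece whose eigenvalues have a separate dominant corner for each length $3,\ldots,m$. It combines an amplifier, which makes the eigenvalue large at these corners, with a filter, which suppresses all competitors.

\subsection{An amplifier}

Let $P$ and $P'=\{q_1,q_2\}$ be disjoint two-element sets of terminals. Start with the complete graph on $q_1,q_2$ and two new vertices, and remove the edge $q_1q_2$. Subdivide each of the five remaining edges, and join each of the five new \emph{midpoints} to both terminals of $P$. Call the resulting piece $W(P,P')$.

\begin{lema}\label{amplifier}
Suppose that $P\cup P'$ is split into $P$ and $P'$ at a step with variable $0$, and that $P$ and $P'$ are split at steps with variable $1$. Then the eigenvalue of $W=W(P,P')$ equals $-2$.
\end{lema}

\begin{proof}
Let $g_P(A)$ be $1$ if the terminals of $P$ are not connected in $A$, and $0$ otherwise. Put $\widehat g_P(B)=\sum_{A\subseteq B}(-1)^{|B\smallsetminus A|}g_P(A)$, and similarly for $P'$. Note that $\widehat g_P(B)=0$ unless every edge of $B$ lies in a component of $B$ that meets $P$.

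By the definition of the bracket, the eigenvalue $\lambda$ is the sum of $(-1)^{|B\smallsetminus A|}g_P(A)g_{P'}(A)$ over all $A\subseteq B$ such that $B$ contains no path from $P$ to $P'$. Decompose $B$ into the components meeting $P$, those meeting $P'$, and the rest. The sum over $A$ factors accordingly, and we get
\[ \lambda=\sum_{B_1,B_2}\widehat g_P(B_1)\,\widehat g_{P'}(B_2).\]
Here $B_1,B_2$ run over the edge sets for which $P\cup V(B_1)$ and $P'\cup V(B_2)$ are disjoint, and $V(B)$ is the set of endpoints of $B$.

For a set $Y$ of nonterminal vertices, let $y(Y)$ be the sum of $\widehat g_P(B_1)$ over all $B_1$ with $V(B_1)\smallsetminus P=Y$. Summing over $B_2$ gives $\lambda=\sum_Yy(Y)\,g_{P'}(W-P-Y)$. Moreover, $\sum_{Y'\subseteq Y}y(Y')=g_P(W[P\cup Y])$, which is $1$ if $Y$ contains no midpoint and $0$ otherwise. So $y(Y)=(-1)^{|Y|}$ if $Y$ consists of midpoints, and $y(Y)=0$ otherwise.

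Thus $\lambda$ is the signed count of the subsets of the five original edges whose removal separates $q_1$ from $q_2$. There are $2,8,5,1$ such subsets of sizes $2,3,4,5$, respectively. Hence $\lambda=2-8+5-1=-2$.
\end{proof}

\subsection{A filter}

Fix $m\geq3$. For $2\leq s\leq m-1$, let $\mathcal{P}_s$ be a family of $s$ two-element sets, all these sets being disjoint. From now on we call them \emph{pairs}. Let $T$ be the union of all pairs and two further terminals. A subset of $T$ is \emph{free} if it contains no pair. Any two terminals that do not form a pair lie in a free triple.

Let $F$ be the sum of the stars $S(X)$ over all free triples $X$, and of the stars $S(P\cup P')$ over all sets of two pairs $\{P,P'\}$ that belong to a common family $\mathcal{P}_s$.

\begin{lema}\label{filter}
Let $h$ be a history of any length, and let $u$ have coordinates in $[0,1]$. Then $|\lambda_h^F(u)|\leq1$. If equality holds, there is a set $\Sigma\subseteq\{2,\ldots,m-1\}$ with the following properties. Each pair in $\bigcup_{s\in\Sigma}\mathcal{P}_s$ occurs as a block and is split at a step with variable $1$, and every other splitting step has variable $0$.
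\end{lema}

\begin{proof}
By Lemma \ref{star}, the eigenvalue of a star with three edges lies in $[0,1]$, and that of a star with four edges lies in $[-1,1]$. This proves the inequality. If equality holds, all these eigenvalues have modulus $1$.

Let $X$ be a free triple. We claim that every step separating two elements of $X$ has variable $0$. If step $i$ splits $X$ into singletons, the eigenvalue is the probability that $A(u_i)$ contains at most one of the three edges, so $u_i=0$. If step $i$ splits $X$ into a singleton and a block $B$ of size two, then \eqref{recursion} gives the eigenvalue $(1-u_i)\ell(B)+u_i(1-u_i)^2$. This equals $1$ only if $u_i=0$ and $\ell(B)=1$. If $B$ is split at step $j$, then $\ell(B)=1-u_j^2$, so $u_j=0$. This proves the claim.

A step that splits a block other than a pair separates two terminals that do not form a pair. By the claim, its variable is $0$. For a pair $P$, let $x_P$ be the variable of the step that splits the block $P$, and let $x_P=0$ if there is no such step. At a step with variable $0$, the recursion \eqref{recursion} reads $\ell(B)-1=\sum_j(\ell(B_j)-1)$. So $S(P\cup P')$ has eigenvalue $1-x_P^2-x_{P'}^2$, and this has modulus $1$ only if $x_P=x_{P'}\in\{0,1\}$. The lemma follows.
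\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For each $s$ choose two pairs $P_s,P_s'\in\mathcal{P}_s$. Put
\[ W=\sum_{s=2}^{m-1}s^2\,W(P_s,P_s'),\qquad\Gamma=W+QF,\]
where $Q$ is a large integer. Fix $s$, and consider histories of length $s+1$. Let $\mathcal{T}_s$ be the set of types $(\pi,\mathcal{P}_s)$, where $\pi$ is any partition of $T$ having the pairs of $\mathcal{P}_s$ among its blocks.

\smallskip
\emph{The maximum.} Suppose that $|\lambda_h^F(u)|=1$, and let $\Sigma$ be as in Lemma \ref{filter}. By Lemma \ref{amplifier}, the eigenvalue of $W(P_j,P_j')$ is $-2$ for $j\in\Sigma$. It is $1$ for $j\notin\Sigma$. So $|\lambda_h^W(u)|=2^{\sum_{j\in\Sigma}j^2}$. One step is needed to split $T$ before any pair can be split, so $\sum_{j\in\Sigma}j\leq s$. Hence $|\lambda_h^W(u)|<2^{s^2}$ unless $\Sigma=\{s\}$. In that case $h$ is principal with type in $\mathcal{T}_s$, and $u$ is its corner. Conversely, at each such corner $|\lambda_h^F|=1$ and $|\lambda_h^W|=2^{s^2}$.

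Near one of these corners put $\zeta=v+\sum_i(1-x_i)$. By \eqref{matching}, the star on the $i$-th and $j$-th pairs of $\mathcal{P}_s$ has eigenvalue
\[-1+4v+2(1-x_i)+2(1-x_j)+O(\zeta^2).\]
So there are a constant $C$ and a neighborhood of the corner in the cube, both independent of $Q$, on which
\begin{equation}\label{near}
|\lambda_h^\Gamma|\leq2^{s^2}(1+C\zeta)(1-\zeta)^Q.
\end{equation}
Outside these neighborhoods, compactness shows that $|\lambda_h^F|$ is bounded away from $1$ wherever $|\lambda_h^W|\geq2^{s^2}$. Thus, for large $Q$, the maximum of $|\lambda_h^\Gamma|$ is $2^{s^2}$, and it is attained only at the corners of the types in $\mathcal{T}_s$. By \eqref{near}, the numbers $\alpha$ and $\beta_i$ of Corollary \ref{laplace} are positive. We fix a $Q$ that works for all $s$.

\smallskip
\emph{Independence of the type.} Let $\tau=(\pi,\mathcal{P}_s)$. Consider first a star or amplifier in $\Gamma$ that is attached only to terminals in pairs of $\mathcal{P}_s$. Its eigenvalue does not depend on $\pi$. Any other star or amplifier is not attached to both terminals of any pair of $\mathcal{P}_s$. Its eigenvalue is therefore the probability that $\pi(A(v))$ refines $\pi$. This is $1-O(v^2)$, because no edge joins two terminals. So $\lambda^*$, $\alpha$ and the $\beta_i$ do not depend on $\tau\in\mathcal{T}_s$, and Corollary \ref{laplace} applies.

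\smallskip
\emph{The signs.} Let $r=|T|-2s$, which is even. By \eqref{stirling} with $x=1-s$,
\[ \sum_{\tau\in\mathcal{T}_s}\gamma(\tau)=\sum_qS(r,q)(-1)^{s+q}(s+q-2)!=(-1)^s(s-2)!\,(1-s)^r.\]
This number has the sign $(-1)^s$. Let $\Gamma_0$ consist of one star $S(P_j\cup P_j')$ for each $j$ with $\varepsilon_{j+1}=(-1)^j$, together with $p$ stars on a free triple and $p'$ stars on a free set of size four. At the corners of $\mathcal{T}_s$, the star $S(P_s\cup P_s')$ has eigenvalue $-1$ and all the other stars have eigenvalue $1$. So $\lambda_\tau^{\Gamma_0}=(-1)^{s+1}\varepsilon_{s+1}$ there. Corollary \ref{laplace} now gives a constant $C_s>0$ such that, as $N\to\infty$ through even values,
\[ c_{s+1}(G_N)\sim\varepsilon_{s+1}\,C_s\,\frac{2^{s^2N}}{N^{2s}}\qquad(2\leq s\leq m-1).\]

The extra stars add $3p+4p'$ edges, and they increase the rank by $p+p'$. Hence finitely many choices of $(p,p')$ suffice to reach every large number of edges and every large rank. We take $\theta_{s+1}=2^{s^2/|E(\Gamma)|}$.

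\smallskip
\emph{The graph.} Clearly $G_N$ is simple. It is bipartite, with the centers of the stars and the midpoints on one side. For $N\geq3$, any two terminals have at least three common neighbors. Every other vertex has three paths to distinct terminals that share only their starting point. So $G_N$ stays connected after the deletion of any two vertices.
\end{proof}

\section{The quadratic case}\label{sec:six}

\subsection{A formula in terms of random minors}

Let $\M$ be a matroid on a set $E$ of size $n$, and write $c_j=c_j(\M)$. Put
\[ R(u)=\langle\rk\rangle(u),\qquad\widetilde R(u)=R(u)-u\rk(E),\qquad C(u,v)=\langle\rk,\rk\rangle(u,v)-R(u)R(v).\]
For $u\leq v$, the number $C(u,v)$ is the covariance of $\rk(A(u))$ and $\rk(A(v))$. Let $\M_{u,v}$ be the random minor obtained by contracting $A(u)$ and deleting $E\smallsetminus A(v)$. Define
\[ \omega(\M)=\sum_{A\subseteq B\subseteq E}(-1)^{|B\smallsetminus A|}\rk(A)\rk(B),\qquad\overline\omega(u,v)=\EE\,\omega(\M_{u,v}).\]
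Double integrals in this section are over $0<u<v<1$. We note that $\iint\frac{du\,dv}{v(1-u)}$ is finite.

\begin{prop}\label{c2}
For $u\leq v$ we have $\overline\omega(u,v)=C(v,u)-C(u,v)$. Moreover,
\[ c_2=\frac{c_1^2}2+\iint\Big(\frac{C(u,v)}{u(1-v)}-\frac{\overline\omega(u,v)}{v-u}\Big)\frac{du\,dv}{v(1-u)}.\]
\end{prop}

\begin{proof}
In $\langle\rk,\rk\rangle(v,u)$, an element has weight $v$, $u-v$ or $1-u$ according as it lies in $A_1$, in $A_2\smallsetminus A_1$ or outside $A_2$. Since
\[ (v,u-v,1-u)=u\,(1,0,0)+(v-u)\,(1,-1,1)+(1-v)\,(0,0,1),\]
we obtain
\[ \langle\rk,\rk\rangle(v,u)=\EE\sum_{A(u)\subseteq A\subseteq B\subseteq A(v)}(-1)^{|B\smallsetminus A|}\rk(A)\rk(B).\]
Write each rank as $\rk(A(u))$ plus a rank in $\M_{u,v}$. The inner sum then becomes $\rk(A(u))\rk(A(v))+\omega(\M_{u,v})$. This proves the first identity.

For $m=2$, the integrand of Theorem \ref{formula} is the symmetric function
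\[ \frac{\widetilde R(u)\widetilde R(v)}{u(1-u)v(1-v)}+\frac1{v-u}\Big(\frac{C(u,v)}{u(1-v)}-\frac{C(v,u)}{v(1-u)}\Big).\]
The second identity now follows from \eqref{linear} and the first.
\end{proof}

Let $I_e(u)$ be the probability that $e$ is not spanned by $A(u)\smallsetminus\{e\}$. These functions are nonincreasing, and $R'=\sum_eI_e$. In particular, $R$ is concave.

\begin{lema}\label{bounds}
For $0<u<v<1$ the following hold.
\begin{enumerate}[(a)]
\item $\displaystyle\sum_eI_e(u)I_e(v)\leq\frac{C(u,v)}{u(1-v)}\leq n$.
\item $\displaystyle\frac{I_e(u)(1-I_e(v))}{v(1-u)}\leq\frac{I_e(u)-I_e(v)}{v-u}$.
\end{enumerate}
Moreover, $\displaystyle c_1=\iint\frac{R'(u)-R'(v)}{v-u}\,du\,dv$ and $0\leq c_1\leq n$.
\end{lema}

\begin{proof}
(a) Reveal the variables $U_e$ one at a time. When $U_e$ is revealed, the conditional expectation of $\rk(A(u))$ changes by $(\mathbf{1}_{U_e\leq u}-u)\,\psi_e(u)$. Here $\psi_e(u)$ is the conditional probability, given the earlier variables, that $A(u)\smallsetminus\{e\}$ does not span $e$. Hence
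\[C(u,v)=u(1-v)\sum_e\EE[\psi_e(u)\psi_e(v)].\]
Both $\psi_e(u)$ and $\psi_e(v)$ are nondecreasing functions of the earlier variables. By Harris's inequality, such functions are nonnegatively correlated \cite[Section 2.2]{grimmett}, and (a) follows.

(b) The Moore--Shannon inequality says that the probability $p(u)$ of an increasing event in $A(u)$ satisfies $u(1-u)p'\geq p(1-p)$ \cite[Section 2.5]{grimmett}. Apply it to $p=1-I_e$ and integrate from $u$ to $v$. This gives
\[ I_e(v)(1-I_e(u))\leq\frac{u(1-v)}{v(1-u)}\,I_e(u)(1-I_e(v)).\]
Subtracting both sides from $I_e(u)(1-I_e(v))$ gives (b).

Finally, the integral of $1/(v-u)$ over $0<u<w<v<1$ is
\[\eta(w)=-w\log w-(1-w)\log(1-w).\]
So the double integral in the statement equals $-\int_0^1R''\eta$, which lies in $[0,n]$. Since $\eta''(w)=-1/(w(1-w))$, two integrations by parts turn it into \eqref{linear}.
\end{proof}

\subsection{Positivity for graphs}

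Sums such as $\omega$ were studied by Panzer \cite{panzer1}, who related them to Speyer's polynomial and evaluated them for graphs. We only need the following weak form of that evaluation.

\begin{lema}\label{omega}
If $\M$ is graphic, then $|\omega(\M)|\leq\rk(E)$.
\end{lema}

\begin{proof}
Let $G$ represent $\M$, and put $\widehat{\rk}(B)=\sum_{A\subseteq B}(-1)^{|B\smallsetminus A|}\rk(A)$. The rank is additive over vertex-disjoint edge sets. So $\widehat{\rk}(B)=0$ unless $B$ is nonempty and connected, and in that case $\rk(B)=|V(B)|-1$. Therefore
\[ \omega(\M)=\sum_B\widehat{\rk}(B)\big(|V(B)|-1\big)=\sum_{w\in V(G)}\big(\rk(E)-\rk(G-w)\big)-\rk(E).\]
The term indexed by $w$ lies between $0$ and the degree of $w$ in a fixed maximal forest. These degrees add up to $2\rk(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
Minors of graphic matroids are graphic. By Lemma \ref{omega} and the concavity of $R$,
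\begin{equation}\label{omegabar}
|\overline\omega(u,v)|\leq R(v)-R(u)\leq(v-u)R'(u).
\end{equation}
By Lemma \ref{bounds}, the integrand in Proposition \ref{c2} is then at least
\[ -\sum_e\frac{I_e(u)(1-I_e(v))}{v(1-u)}\geq-\frac{R'(u)-R'(v)}{v-u}.\]
Integrating, we obtain
\[ c_2\geq\tfrac12\,c_1(c_1-2).\]

Suppose that $\M$ is connected and $n\geq2$. Then $\rk(A)+\rk(E\smallsetminus A)\geq\rk(E)+1$ for $\varnothing\neq A\subsetneq E$. So $\widetilde R(u)+\widetilde R(1-u)\geq1-u^n-(1-u)^n$, and \eqref{linear} gives $c_1\geq H_{n-1}$. If $n\geq5$, then $c_1>2$ and hence $c_2>0$. If $n\in\{3,4\}$, then $c_2$ is one of the two leading coefficients, so it is positive. If $n=2$, then $c_2=0$. The general case follows by multiplying the Ehrhart polynomials of the connected components.
\end{proof}

Proposition \ref{c2}, Lemma \ref{bounds} and \eqref{omegabar} also show that
\begin{equation}\label{small}
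c_2(G)=O(n^2)\quad\text{for graphs $G$ with $n$ edges.}
\end{equation}

\subsection{Beyond graphs}

Let $X\subseteq\mathbb{Q}^2$ be a set of six points such that three disjoint segments between them are vertical, and no other two of the $15$ segments are parallel. The segments thus determine $13$ directions. Let $\ZN$ be the matroid of the $6N$ vectors $(\mathbf{e}_i,x)\in\mathbb{Q}^N\times\mathbb{Q}^2$, where $\mathbf{e}_1,\ldots,\mathbf{e}_N$ is the standard basis and $x\in X$. This matroid is connected. Indeed, each index $i$ gives a copy of $\U_{3,6}$, and two indices together with two points give a circuit.

\begin{prop}\label{plane}
For all sufficiently large $N$ we have $(-1)^{N+1}c_2(\ZN)\geq1.9^N$.
\end{prop}

\begin{proof}
View a subset $A$ of the ground set as a list of subsets $A^1,\ldots,A^N$ of $X$. For each of the $13$ directions $L$, let $g_L(A)$ be $1$ if every $A^i$ lies on a line of direction $L$. Let $g_0(A)$ be $1$ if every $A^i$ has at most one point. In all other cases these functions are $0$. The rank of $A$ is the number of nonempty $A^i$, plus the dimension of the span of the differences of points in a common $A^i$. Hence
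\[ \rk(A)=\#\{i:A^i\neq\varnothing\}+2-\sum_Lg_L(A)+11\,g_0(A).\]

Expand $\langle\rk,\rk\rangle(v,u)$ for $0\leq u\leq v\leq1$. Consider a term in which at least one argument is a constant or the indicator of $A^i\neq\varnothing$. It is a bounded factor times a power of a probability, so these terms contribute $O(N^2)$ in total. Every other term is a multiple of some $\langle g,g'\rangle(v,u)$, which is the $N$-th power of an eigenvalue of the star $S(X)$. By Lemma \ref{star}, this eigenvalue lies in $[0,1]$ unless $g'$ belongs to the vertical direction and $g\neq g'$. In these remaining cases it is, by \eqref{matching},
\[ \lambda=-(1-u)^4\big(2(1-u)^2-3(1-v^2)\big)\in[-2,1],\]
and the coefficients of these cases add up to $12-11=1$. Proposition \ref{c2} therefore gives $\overline\omega(u,v)=\lambda^N+O(N^2)$.

We need another bound near the diagonal. Let $n=6N$ and $w=v-u\leq1/n$. A minor with $j$ elements has $|\omega|\leq3^jn^2$, and the empty minor has $\omega=0$. So $|\overline\omega(u,v)|\leq n^2\big((1+2w)^n-(1-w)^n\big)=O(n^3w)$. Proposition \ref{c2} and Lemma \ref{bounds} now give
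\[ (-1)^{N+1}c_2(\ZN)=\iint_{v-u>1/n}\frac{(-\lambda)^N}{v(1-u)(v-u)}\,du\,dv+O(N^3).\]
We have $(-\lambda)^N\geq-1$ everywhere, and $-\lambda\geq1.95$ on a fixed neighborhood of $(u,v)=(0,1)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $m\geq3$. If $\varepsilon_2=1$, Theorems \ref{main} and \ref{quadratic} suffice, so let $\varepsilon_2=-1$. Take the graph $G$ with $n$ edges from Theorem \ref{main}, and an even number $N\sim\sqrt n$. Let $\M$ be the direct sum of the cycle matroid of $G$ and $\ZN$. Let $\M'$ be the free extension of $\M$ by an element $e$, and obtain $\M''$ from $\M'$ by replacing $e$ with $L=2^{n^2}$ elements in series. Then $\M''$ is connected and representable over $\mathbb{Q}$.

For $0\leq a\leq t$, the slice $x_e=a$ of $t\PP(\M')$ is a copy of $(t-a)\PP(\M)+a\PP(\M'/e)$. Its number of lattice points is thus a polynomial $\sum_j\Psi_j(t)\binom aj$ of degree $O(n)$, with $\Psi_0=\ehr(\M,t)$. Each of these points corresponds to $\binom{t-a+L-1}{L-1}$ lattice points of $t\PP(\M'')$. Summing over $a$, we get
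\[ \ehr(\M'',t)=\sum_j\Psi_j(t)\binom{t+L}{L+j}=\binom{t+L}L\Big(\ehr(\M,t)+\sum_{j\geq1}\Psi_j(t)\,\frac{t(t-1)\cdots(t-j+1)}{(L+1)\cdots(L+j)}\Big).\]

The slices lie in $[0,t]^{n+6N}$, so Newton interpolation shows that the coefficients of all the $\Psi_j$ have total size $e^{O(n\log n)}$. Hence the coefficients of the last sum tend to $0$ as $n\to\infty$. Interpolation also shows that all coefficients of $\ehr(\ZN,t)$ are at most $e^{O(N\log N)}=e^{o(n)}$ in absolute value. The coefficients of degree at most $m$ of $\binom{t+L}L=\prod_{i=1}^L(1+t/i)$ are bounded by a power of $n$. So are $c_1(G)$, $c_2(G)$ and $c_1(\ZN)$, by Lemma \ref{bounds} and \eqref{small}.

Since $1.9^N$ grows faster than any power of $n$, and $1<\theta_3<\cdots<\theta_m$, we conclude that
\[ c_2(\M'')\sim c_2(\ZN)<0\qquad\text{and}\qquad c_j(\M'')\sim c_j(G)\quad(3\leq j\leq m).\qedhere\]
\end{proof}

\section{Final remarks}\label{sec:seven}

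The coefficients constructed above are exponentially large, whereas those of uniform matroids grow polynomially in each fixed degree. This settles Conjecture \ref{upper}.

\begin{proof}[Proof of Theorem \ref{upperfalse}]
Ferroni \cite{hypersimplices} proved that
\[ c_m(\U_{k,n})=\frac1{(n-1)!}\sum_{j=0}^{k-1}W(j,n,m+1)\,A(m,k-j-1).\]
Here the $A(m,i)\leq m!$ are Eulerian numbers. The weighted Lah numbers $W(j,n,m+1)$ are nonnegative, and their sum over all $j$ is the Lah number $\binom{n-1}m\frac{n!}{(m+1)!}$. Hence $c_m(\U_{k,n})\leq\binom n{m+1}$. For $m\geq3$, this bound is exceeded by the graphs of Theorem \ref{main} with $\varepsilon_m=1$ and $n$ large. For $m=2$, it is exceeded by $\ZN$ for large odd $N$, by Proposition \ref{plane}.
\end{proof}

\begin{obs}
Graphic matroids are regular, so there are counterexamples to Ehrhart positivity over every field. A matroid and its dual have the same Ehrhart polynomial, so our results on graphic matroids have counterparts for cographic matroids.
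\end{obs}

\begin{obs}
Our counterexamples are much larger than those of Theorem \ref{ferroni}, and we do not lower the bound $n\geq19$ stated there. The number $2000$ in Theorem \ref{explicit} comes from very crude estimates, and we do not know the smallest graph that is not Ehrhart positive. Our results concern a fixed range of degrees, and they say nothing about degrees close to the dimension.
\end{obs}

\begin{obs}
All the graphs constructed here are nonplanar, while series-parallel graphs are Ehrhart positive \cite{lishao1}. We do not know whether every planar graph is Ehrhart positive. By Theorem \ref{quadratic}, a planar counterexample would have to fail in degree at least $3$.
\end{obs}

\end{document}
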